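\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\oo}{\boldsymbol{o}}

\begin{document}

\title{Activated Random Walks at Criticality: \\ A Short Proof of Non-fixation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabezas, Rolla and Sidoravicius showed that Activated Random Walks on $\Z^d$ do not fixate when started from a non-constant i.i.d.\ configuration of density one, which is the critical density for infinite sleep rate.
We give a short proof of this theorem, for every dimension, nearest-neighbor jump distribution and sleep rate, assuming only a first moment.
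The argument runs on a single monotone recursion, and takes nothing from the theory of the model except its construction.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note concerns the Activated Random Walk (ARW) model, a conservative particle system which either freezes locally or stays active forever, depending on its density.
We are interested in density one, where there is on average just enough room for all the particles to rest.
General background can be found in the survey~\cite{Rol20}.

The model is the following.
Each site $x\in\Z^d$ starts with $\eta(x)$ active particles, where the $\eta(x)$ are i.i.d.\ with mean $\mu$.
An active particle jumps at rate~$1$, with increments of law~$p$.
While alone at its site, it falls asleep at rate $\lambda\in(0,\infty]$, and it then stays put until another particle arrives and wakes it.
The system \emph{fixates} if activity in each finite region ends after a finite time.

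Shellef~\cite{She10} and Amir and Gurel-Gurevich~\cite{AGG10} proved that there is no fixation for $\mu>1$.
Cabezas, Rolla and Sidoravicius~\cite{CRS14} proved that the critical density for $\lambda=\infty$ equals~$1$, and that there is no fixation at $\mu=1$.
Our purpose is to simplify the proof of this last result.
Their scaling limit for the one-dimensional flow is a separate theorem, which we do not discuss.

The proof in~\cite{CRS14} passes to an auxiliary particle-hole model, by means of the Abelian property and a fixation criterion.
That model is then rebuilt with one trajectory per particle, so that particles can be deleted and resampled.
One resampling produces sites that are never visited.
A second one, with a lemma on random walks hitting ergodic sets, shows that every particle settles.
The versions in~\cite[Section~4.4]{CRS18} and~\cite[Section~10]{Rol20} also go through a particle-wise construction.

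The closest argument to ours is that of Damron, Gravner, Junge, Lyu and Sivakoff~\cite{DGJLS19} for the parking process, a discrete-time analogue in which $\eta(x)\in\{0,2\}$.
We owe them our two-step plan: the mean number of visits to the origin grows linearly unless the origin is a.s.\ visited, and one almost sure visit forces infinitely many.
They too work with labeled particles, and their second step rests on a monotone coupling of these.

Our contribution is to carry out both steps directly on the recursion~\eqref{eq:recursion} below, which bounds the ARW from below for all $\lambda$ at once.
The deletion and tracking of labeled particles is replaced by the single inequality~\eqref{eq:erase}, obtained by erasing finitely many particles together with the instructions they used.
As a result we need no particle-hole model, no coupling of trajectories, no fixation criterion and no monotonicity in~$\lambda$.

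The other ingredients have known sources.
Stacks of instructions are due to Diaconis and Fulton~\cite{DF91}.
The recursion appears in the work of Bou-Rabee and Panagiotis~\cite{BP26}, who find its growth rate at criticality under stronger assumptions and also recover its divergence.
Lemmas~\ref{lem:least} and~\ref{lem:zeroone} are forms of the usual least action principle~\cite{FLP10} and zero-one law~\cite{RS12,DGJLS19}.
Comparison with independent walks is used in~\cite{She10,AGG10}, and our uniform integrability argument adapts the one of Levine, Murugan, Peres and Ugurcan~\cite[Section~3]{LMPU16} for the divisible sandpile.

Section~\ref{sec:stacks} introduces the recursion and relates it to the ARW.
Section~\ref{sec:critical} proves non-fixation.
Section~\ref{sec:below}, which is not needed for that proof, recovers fixation for $\lambda=\infty$ and $\mu<1$.

Throughout, $d\geq1$ is arbitrary, $p$ is any distribution on the nearest neighbors of the origin~$\oo$, and $\eta(\oo)$ is non-constant with finite mean.

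\section{Stacks, odometer, and fixation}
\label{sec:stacks}

Give each site $x$ a \emph{stack} of \emph{instructions} $\xi(x,1),\xi(x,2),\dots$
These are random sites with $\Pb[\xi(x,j)=y]=p(y-x)$, independent of each other and of $\eta$.
For $f:\Z^d\to\N_0\cup\{\infty\}$, set
\[
Nf(x)=\#\{(y,j)\in\Z^d\times\N : j\leq f(y),\ \xi(y,j)=x\}.
\]
This is the number of particles that $x$ receives if each site $y$ sends out $f(y)$ particles as its stack prescribes.
The map $N$ is non-decreasing, and $Nf_n\to Nf$ pointwise whenever $f_n\leq f$ and $f_n\to f$ pointwise.

\emph{The process.}
We take the ARW in its site-wise construction, see \cite[Section~3]{RS12}, \cite[Section~2]{CRS14} and~\cite[Section~11]{Rol20}.
In this construction the $j$-th jump out of $x$ lands on $\xi(x,j)$, and additional randomness decides when particles jump or fall asleep.
(If the stacks are presented with sleep instructions, $\xi$ is what remains when these are removed.)
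The number $J_t(x)$ of jumps out of $x$ up to time $t$ is a.s.\ finite, and at time $t$ the site $x$ holds
\[
\eta(x)+NJ_t(x)-J_t(x)
\]
particles.
We write $J=\lim_{t\to\infty}J_t$.

\emph{The odometer.}
Define
\begin{equation}
\label{eq:recursion}
u_0=0,\qquad u_{n+1}=(\eta-1+Nu_n)^+ .
\end{equation}
In words, in each round every site sends out all of its particles but one, and $u_n$ counts the departures in the first $n$ rounds.
By induction, $u_n$ is finite, it is non-decreasing in $n$ and in $\eta$, and $u_n(x)$ depends on $\eta$ only at sites within distance $n$ of~$x$.
Let
\[
u=\lim_{n\to\infty}u_n,\qquad w=\eta+Nu,\qquad\text{so that}\qquad u=(w-1)^+ .
\]
We call $u$ the \emph{odometer}.
The field $w$ counts the visits to each site, including the particles that start there.

\begin{lemma}[Least action]
\label{lem:least}
For any configuration and any stacks, if $f:\Z^d\to\N_0\cup\{\infty\}$ satisfies $\eta+Nf\leq f+1$, then $u\leq f$.
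\end{lemma}
\begin{proof}
We have $u_0\leq f$, and $u_n\leq f$ gives $u_{n+1}\leq(\eta-1+Nf)^+\leq f$.
\end{proof}

\begin{lemma}
\label{lem:arw}
For every $\lambda\in(0,\infty]$, almost surely $J\geq u$.
\end{lemma}
\begin{proof}
Particles sharing a site are active, so a.s.\ any site that holds two of them is later left by one.
Hence, if $J(x)<\infty$, then $x$ holds at most one particle at all large times, which gives $\eta(x)+NJ(x)\leq J(x)+1$.
This inequality is trivial if $J(x)=\infty$, so Lemma~\ref{lem:least} applies.
\end{proof}

\begin{lemma}[Zero-one law]
\label{lem:zeroone}
$\Pb[u(\oo)=\infty]\in\{0,1\}$.
\end{lemma}
\begin{proof}
Pick $e$ with $p(e)>0$.
The stack at $\oo$ a.s.\ contains $e$ infinitely often, so $u(\oo)=\infty$ implies $u(e)=\infty$.
These two events have the same probability, so they a.s.\ coincide.
Thus $[u(\oo)=\infty]$ is a.s.\ invariant under translation by $e$, which is ergodic for the product law of $(\eta,\xi)$.
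\end{proof}

\section{Non-fixation at the critical density}
\label{sec:critical}

The following is Theorem~6 of~\cite{CRS14}, together with the case $\mu>1$ of~\cite{She10,AGG10}.

\begin{theorem}
\label{thm:main}
Let $\mu\geq1$ and $\lambda\in(0,\infty]$.
Almost surely, particles jump out of every site infinitely many times.
In particular, the ARW does not fixate.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:arw} and translation invariance, it is enough to show that $u(\oo)=\infty$ a.s.
If this fails, then $u(\oo)<\infty$ a.s.\ by Lemma~\ref{lem:zeroone}.
Proposition~\ref{prop:once} below then forces $\mu=1$ and $w(\oo)\geq1$ a.s.
Being non-constant with mean one, $\eta(\oo)$ vanishes with positive probability.
So Proposition~\ref{prop:again} gives $u(\oo)=(w(\oo)-1)^+=\infty$ a.s., a contradiction.
\end{proof}

\begin{proposition}
\label{prop:once}
If $u(\oo)<\infty$ a.s., then $\Pb[w(\oo)\geq1]\geq\mu$.
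\end{proposition}

\begin{proposition}
\label{prop:again}
If $\Pb[\eta(\oo)=0]>0$ and $w(\oo)\geq1$ a.s., then $w(\oo)=\infty$ a.s.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:once}]
By translation invariance, the mean number of particles sent from $y$ to $\oo$ in the first $n$ rounds equals the mean number sent from $\oo$ to $-y$.
Summing over $y$ gives $\E[Nu_n(\oo)]=\E[u_n(\oo)]$.
Since $(a-1)^+=a-\I_{[a\geq1]}$ for $a\in\N_0$, taking expectations in~\eqref{eq:recursion} yields
\begin{equation}
\label{eq:mean}
\E[u_{n+1}(\oo)]=\E[u_n(\oo)]+\mu-\Pb[\eta(\oo)+Nu_n(\oo)\geq1].
\end{equation}
Therefore $\E[u_n(\oo)/n]\geq\mu-\Pb[w(\oo)\geq1]$.
By hypothesis $u_n(\oo)/n\to0$ a.s., so it remains to check that this sequence is uniformly integrable.

Let $z_0=0$ and $z_{n+1}=\eta+Nz_n$.
By induction, $u_n\leq z_n$.
The field $z_n$ counts the departures in the first $n$ rounds when \emph{every} particle jumps in every round.
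Only finitely many particles matter for $z_n(\oo)$, and if we move them one at a time, each jump reads an instruction not seen before.
So, given $\eta$, they perform independent random walks, and $z_n(\oo)=Z_0+\dots+Z_{n-1}$, where $Z_k$ is the number of walks at $\oo$ after $k$ steps.

Given $\eta$, the variable $Z_k$ is a sum of independent indicators, with mean
\[
Y_k=\sum_x p^{*k}(-x)\,\eta(x).
\]
Its conditional variance is thus at most $Y_k$, and $\E[(Z_k-Y_k)^2]\leq\mu$.
Also, $Y_k$ is a convex combination of copies of $\eta(\oo)$, so $\E[(Y_k-K)^+]\leq\E[(\eta(\oo)-K)^+]$ for all $K$.
Hence both $(Z_k-Y_k)_k$ and $(Y_k)_k$ are uniformly integrable.
The same then holds for $(Z_k)_k$, for its averages $z_n(\oo)/n$, and for $u_n(\oo)/n$.
\end{proof}

The idea for the second proposition is that erasing a finite part of the history only changes the law in an absolutely continuous way.
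The origin must then be visited once more, however much was erased.

\begin{proof}[Proof of Proposition~\ref{prop:again}]
For a finite set $B\subset\Z^d$ and a finitely supported $h:\Z^d\to\N_0$, erase the particles in $B$ and the first $h(x)$ instructions at each site $x$:
\[
\eta'=\eta\I_{B^c},\qquad \xi'(x,j)=\xi(x,h(x)+j).
\]
Write $N'$, $u'$, $w'$ for the objects built from $(\eta',\xi')$.
For deterministic $(B,h)$, the law of $(\eta',\xi')$ is that of $(\eta,\xi)$ conditioned on $\eta$ vanishing on $B$, an event of positive probability.
Hence $w'(\oo)\geq1$ a.s.
There are only countably many pairs $(B,h)$, so a.s.\ this holds for all of them, and we may choose the pair after seeing $(\eta,\xi)$.

Take $B=[-n,n]^d\cap\Z^d$, and let $h$ be the field $u_n$ computed from $\eta\I_B$ in place of $\eta$.
Then $h$ is finitely supported, $h\leq u$, and~\eqref{eq:recursion} gives $h\leq\eta\I_B+Nh$.
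Put $f=u-h$.
Since $Nu=Nh+N'f$ and $w\leq u+1$, we get
\begin{equation}
\label{eq:erase}
\eta'+N'f\;=\;w-(\eta\I_B+Nh)\;\leq\;w-h\;\leq\;f+1,
\end{equation}
where all subtracted terms are finite.
By Lemma~\ref{lem:least}, $u'\leq f$, and so
\[
1\;\leq\;w'(\oo)\;\leq\;\eta'(\oo)+N'f(\oo)\;=\;w(\oo)-\big(\eta(\oo)+Nh(\oo)\big).
\]
Now let $n\to\infty$.
For fixed $k$ and $x$ we have $h(x)\geq u_k(x)$ once $n$ is large.
Thus $h\to u$ pointwise and $\eta(\oo)+Nh(\oo)\to w(\oo)$.
We conclude that $w(\oo)\geq w(\oo)+1$, that is, $w(\oo)=\infty$.
\end{proof}

\section{Below the critical density}
\label{sec:below}

Identity~\eqref{eq:mean} also shows that density one is indeed critical for $\lambda=\infty$.
Here we use one more feature of the construction: for fixed $t$, the variable $J_t(\oo)$ is the limit in law of the same count for the systems started from $\eta\I_B$, as the box $B$ increases to $\Z^d$.

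\begin{theorem}[{\cite[Theorem~4]{CRS14}}]
\label{thm:below}
If $\lambda=\infty$ and $\mu<1$, the ARW a.s.\ fixates.
\end{theorem}
\begin{proof}
Since $\E[u_n(\oo)]$ is finite and non-decreasing, letting $n\to\infty$ in~\eqref{eq:mean} gives $\Pb[w(\oo)\geq1]\leq\mu<1$.
So $u(\oo)=0$ with positive probability, and $u(\oo)<\infty$ a.s.\ by Lemma~\ref{lem:zeroone}.

In the system started from $\eta\I_B$, the jump counts never exceed $u$, by induction over the successive jumps.
Indeed, suppose they equal $g\leq u$ just before a jump out of $x$.
As $\lambda=\infty$, the site $x$ holds at least two particles at that moment, whence
\[
g(x)+1\leq\eta(x)-1+Ng(x)\leq u(x).
\]
Letting $B\uparrow\Z^d$ and then $t\to\infty$, we obtain $\Pb[J(\oo)>k]\leq\Pb[u(\oo)>k]$ for all $k$.
Thus a.s.\ each site sends and receives finitely many particles, and ends up either empty or with one sleeping particle.
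\end{proof}

We close with two comments.
The proof that $u(\oo)=\infty$ does not use the geometry of $\Z^d$.
It applies on the Cayley graph of any finitely generated group, provided the support of $p$ generates an infinite subgroup: replace boxes by balls, and use all $e$ in that support in Lemma~\ref{lem:zeroone}.
On the other hand, the sleep rate enters only through Lemma~\ref{lem:arw}, which ignores the jumps of solitary particles.
The method therefore says nothing about the conjecture of~\cite{CRS14} that there is no fixation at the critical density for finite~$\lambda$.

\end{document}
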